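\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\underline{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Hairs and endpoints in escaping sets]{Hairs and endpoints in escaping sets\\ of transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpi\'nska discovered that, for certain exponential maps, the curves forming the Julia set have Hausdorff dimension one once their endpoints are removed, while the endpoints have dimension two. We study this paradox for entire functions with bounded singular set and arbitrary growth.

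Whenever the escaping set is made up of such curves, almost every escaping point is an endpoint, and the endpoints have the full dimension of the escaping set. The curves without endpoints have dimension at most one under a sharp condition on the length of one asymptotic curve. In general this half of the paradox fails: a Cantor bouquet Julia set can contain a single curve of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

For a transcendental entire function $f$, we write $J(f)$ for the Julia set, $M(r,f)$ for the maximum modulus, and
\[ I(f):=\{z\in\C : f^n(z)\to\infty\} \]
for the escaping set; see \cite{BR} for background. We work in the \emph{Eremenko--Lyubich class} $\B$ of those $f$ whose critical and asymptotic values form a bounded set. In this class $I(f)\subset J(f)$ \cite{EL}.

The Hausdorff dimension $\dim I(f)$ equals two for exponential maps \cite{McM}. By \cite{BKS}, the same holds for every $f\in\B$ with
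\begin{equation}\label{eq:BKS}
 \log\log M(r,f)\le(\log r)^{1+o(1)}.
\end{equation}
Rempe and Stallard \cite{RS} proved that, in $\B$, this dimension is invariant under affine equivalence and takes every value in $[1,2]$. Fu and Su \cite{FS} recently obtained all of these values with finitely many singular values. We ask \emph{which} escaping points account for the dimension.

For $0<\lambda<1/e$, the Julia set of $\lambda e^z$ is a \emph{Cantor bouquet} (see \cite{BJR}). In particular it consists of disjoint arcs, called \emph{hairs}, each joining a finite endpoint to $\infty$. Karpi\'nska \cite{K1,K2} showed that the endpoints have dimension two, while all the remaining points together have dimension one. This \emph{dimension paradox} was extended to the exponential and cosine families in \cite{SZ,Sch}. Bara\'nski \cite{Bar} proved it for every function of finite order and \emph{disjoint type}, that is, hyperbolic with connected Fatou set. All these results concern finite order, where $\dim I(f)$ is always two.

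To treat arbitrary $f\in\B$, we use the language of \cite{RRRS,BeR}. A \emph{ray tail} is a curve $\gamma:[0,\infty)\to\C$ on which $f^n\to\infty$ uniformly, and such that each $f^n\circ\gamma$, $n\ge0$, is injective and tends to $\infty$. The function $f$ is \emph{criniferous} if every escaping point has an iterate on a ray tail. Set
\begin{align*}
 H(f)&:=\{z: f^n(z)=\gamma(t)\text{ for some } n\geq0,\text{ some ray tail }\gamma\text{ and some }t>0\},\\
 E(f)&:=I(f)\setminus H(f).
\end{align*}
For criniferous $f$, these are the hairs without endpoints and the escaping endpoints, respectively. Our main result is that the statement about endpoints needs no assumption on growth or geometry.

\begin{thm}[Endpoints carry area and dimension]\label{thm:main}
Let $f\in\B$ be criniferous. Then $H(f)$ has zero area and $\dim E(f)=\dim I(f)$.
\end{thm}

\begin{cor}[Julia sets consisting of hairs]\label{cor:bouquet}
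Let $f$ be of disjoint type, and suppose that every component of $J(f)$ is an arc to infinity; for example, $J(f)$ may be any Cantor bouquet. Then Lebesgue almost every point of $J(f)$ is an endpoint, and the set of endpoints has dimension $\dim J(f)$.
\end{cor}

The statement about hairs does depend on geometry. By an \emph{asymptotic curve} we mean a simple, piecewise smooth curve $\Gamma$ from $0$ to $\infty$ along which $f$ either is bounded or tends to $\infty$. Let $L(r)$ be the length of $\Gamma$, in the metric $|dz|/|z|$, between its first point of modulus $1$ and its last point of modulus $r$.

\begin{thm}[Hairs of dimension one]\label{thm:one}
If $f\in\B$ has an asymptotic curve with $L(r)=O(\log r)$, then $\dim H(f)\le1$. More generally, this holds if $L(r)\le\kappa(r)\log r$ for large $r$, where $\kappa\ge1$ is nondecreasing and
\begin{equation}\label{eq:kappa}
 \log\kappa(M(r,f))=o(\log r).
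\end{equation}
\end{thm}

\begin{cor}[The paradox in infinite order]\label{cor:one}
Let $f\in\B$.
\begin{enumerate}
\item[(a)] If $f$ is bounded on some ray from the origin, then $\dim H(f)\le1$.
\item[(b)] If, for some $\alpha\in(0,1)$ and all large $r$,
\[ \log\log M(r,f)\le\log r\cdot\exp\big((\log\log r)^\alpha\big), \]
then $\dim H(f)\le 1$ and $\dim E(f)=2$.
\end{enumerate}
\end{cor}

The next result shows that the paradox can fail. It also shows that $O(\log r)$ in Theorem~\ref{thm:one} cannot be replaced by any bound of larger order, and that Corollary~\ref{cor:one}(b) is false for $\alpha=1$, even under \eqref{eq:BKS}.

\begin{thm}[Hairs of dimension two]\label{thm:two}
There are disjoint-type functions $f$ such that $J(f)$ is a Cantor bouquet and $\dim H(f)=2$. Any one of the following can be arranged in addition.
\begin{enumerate}
\item[(a)] A single hair has dimension two.
\item[(b)] $\log\log M(r,f)\le(\log r)^{1+1/\log\log\log r}$ for large $r$.
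\item[(c)] $f$ has an asymptotic curve with $L(r)\le\kappa(r)\log r$ for large $r$, where $\kappa$ is any given nondecreasing unbounded function.
\end{enumerate}
\end{thm}

\begin{remarks}\mbox{}
\begin{enumerate}
\item By Theorem~\ref{thm:two}, one cannot prove Theorem~\ref{thm:main} by showing that the hairs have small dimension. Instead we translate orbits at random in logarithmic coordinates. If the resulting points were not endpoints, we could build a component of the Julia set that folds too often to be an arc. Repeated folding as an obstruction to arcs goes back to \cite{RRRS}; see also \cite{Rarc}.
\item The functions with $\dim I(f)=d\in(1,2)$ in \cite[\S4]{RS} are bounded on the negative real axis. By Corollary~\ref{cor:one}(a), they satisfy $\dim H(f)\le1$ and $\dim E(f)=d$.
\item The closest precedent for Theorem~\ref{thm:two} that we know is Comd\"uhr's construction of nowhere differentiable hairs \cite{Com}.
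\end{enumerate}
\end{remarks}

\subsection*{Open questions}

Our proof of Theorem~\ref{thm:main} uses criniferousness in an essential way, and we do not decide whether the theorem needs it.

\begin{question}
Can $H(f)$ have positive area for some $f\in\B$?
\end{question}

For criniferous $f\in\B$, Theorem~\ref{thm:main} gives $1\le\dim H(f)\le\dim E(f)\le2$.

\begin{question}
Is every pair of values allowed by these inequalities attained?
\end{question}

\subsection*{Structure of the article}
Section~\ref{sec:log} reduces the problem to disjoint type, using \cite{Rrig,RS}, and collects estimates. Section~\ref{sec:fold} gives a criterion for a point to be an endpoint, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Theorems~\ref{thm:one} and~\ref{thm:two} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. The letters $C,c$ denote positive constants that may change from line to line; they are absolute unless they concern a fixed function or measure.

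\section{Logarithmic coordinates}\label{sec:log}

A $K$-quasiconformal map of the plane preserves sets of zero area, changes dimension by a factor of at most $K$, and preserves sets of dimension two \cite{GV}. Write $J_R(f)$ for the set of $z\in J(f)$ with $|f^n(z)|\ge R$ for all $n\ge0$.

\begin{prop}[Rescaling]\label{prop:rescale}
Let $f\in\B$ and $\lambda>0$. The sets $I$, $H$ and $E$ have the same dimensions for $\lambda f$ as for $f$. Criniferousness, and the property that $H$ has zero area, hold for both functions or for neither.
\end{prop}

\begin{proof}
Let $g=\lambda f$ and $K>1$. By \cite[Corollary~2.2]{RS} there are $R>0$ and a $K$-quasiconformal $\theta:\C\to\C$ with $\theta\circ f=g\circ\theta$ on $J_R(f)$. This is the conjugacy of \cite[\S3]{Rrig}, where it is also shown that $\theta(J_R(f))\supset J_{R'}(g)$ for large $R'$.

Every escaping point and every ray tail is eventually mapped into $J_R(f)$, or into $J_{R'}(g)$ in the case of $g$. So $\theta$ matches ray tails of $f$ with ray tails of $g$, after iterating. In particular, for $z\in J_R(f)$ we have $z\in H(f)$ exactly when $\theta(z)\in H(g)$, and likewise for $I$ and $E$. These sets are completely invariant, so their dimension and the vanishing of their area are determined by their parts in $J_R(f)$ and $J_{R'}(g)$. Now let $K\to1$.
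\end{proof}

For small $\lambda$, the function $g=\lambda f$ is \emph{normalised}: its singular values lie in a compact subset of the unit disc, and $|g(z)|<1$ for $|z|\le e^{100}$. Then $g$ is of disjoint type. We recall its logarithmic transform; see \cite{EL,RRRS,Rarc}.

Let $\HH=\{\re w>0\}$. The \emph{tracts} are the components of $\{\zeta:|g(e^\zeta)|>1\}$. They lie in $\{\re\zeta>100\}$, and each is disjoint from its translates by nonzero multiples of $2\pi i$. There is a $2\pi i$-periodic function $F$, with $\exp\circ F=g\circ\exp$, that maps each tract $T$ conformally onto $\HH$. The inverse $\phi_T$ satisfies $\re\phi_T(w)\to\infty$ as $w\to\infty$. If $\rho$ is the hyperbolic distance in $\HH$, with density $1/\re w$, then Koebe's quarter theorem gives
\begin{equation}\label{eq:contract}
 |\phi_T'(w)|\le\frac{4\pi}{\re w},\qquad |\phi_T(w)-\phi_T(w')|\le4\pi\rho(w,w').
\end{equation}
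In particular $\phi_T$ at least halves distances in $\{\re w\ge100\}$. We also use Koebe's distortion theorem in the following form: if $\Phi$ is univalent on $\HH$ and $\rho(w,w')$ is bounded, then $|\Phi'(w')|\asymp|\Phi'(w)|$ and $|\Phi(w)-\Phi(w')|\asymp|\Phi'(w)||w-w'|$.

Let $J(F)$ be the set of points whose orbits stay in the tracts, so that $\exp J(F)=J(g)$. For $\zeta\in J(F)$ we write $\zeta_n=F^n(\zeta)$. The \emph{address} of $\zeta$ is the sequence $\s=(T_0,T_1,\dots)$ of tracts with $\zeta_n\in T_n$. When the address is understood, we put
\[ \phi_n=\phi_{T_n},\qquad \Phi_n=\phi_0\circ\dots\circ\phi_{n-1}. \]
Let $J_{\s}$ be the set of points with address $\s$. Then
\begin{equation}\label{eq:nested}
 \hat J_{\s}:=J_{\s}\cup\{\infty\}=\bigcap_{n\geq1}\Big(\Phi_n(\{\re w\ge100\})\cup\{\infty\}\Big)
\end{equation}
is a nested intersection of continua. The nonempty sets $\exp J_{\s}$ are the components of $J(g)$, and every ray tail lifts into some $J_{\s}$.

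We need two consequences of the length--area principle. For $y\in\R$ and $R>0$, let
\[ B(y,R):=\{w\in\HH:\re w\le R,\ |\im w-y|\le R\}. \]

\begin{lem}\label{lem:short}
There is an absolute constant $C_0$ such that the following hold for every tract $T$, with $\phi=\phi_T$.
\begin{enumerate}
\item[(a)] A connected subset of $\HH$ that meets both $B(y,R)$ and $\HH\setminus B(y,2R)$ contains a point $w\in B(y,2R)$ with $|\phi(w)-\phi(R+iy)|\le C_0$.
\item[(b)] Let $100\le\re w\le X$ and $X/40\le L\le X$. For $t$ in a subset of $[0,L]$ of measure at least $L/2$, the integer $m=\lfloor t/2\pi\rfloor$ satisfies
\[ |\phi(w+2\pi im)-\phi(X+i\im w+2\pi im)|\le C_0. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $X>0$ and $\ell(y)=\int_0^X|\phi'(x+iy)|\,dx$. We claim that
\begin{equation}\label{eq:mean}
 \int_{y_0}^{y_0+X}\ell(y)\,dy\le CX\qquad(y_0\in\R).
\end{equation}
By \eqref{eq:contract}, the image of $[2^{-k-1}X,2^{-k}X]\times[y_0,y_0+X]$ lies within distance $4\pi(k+2)$ of $\phi(X+iy_0)$. Since $T$ meets each vertical line in a set of length at most $2\pi$, this image has area at most $C(k+2)$. By Cauchy--Schwarz, the integral of $|\phi'|$ over the rectangle is at most $CX2^{-k/2}\sqrt{k+2}$. Summing over $k\geq0$ gives \eqref{eq:mean}.

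For (a), take $X=R$ and choose $y_-\in[y-2R,y-R]$ and $y_+\in[y+R,y+2R]$ with $\ell(y_\pm)\le C$. The connected set meets the boundary in $\HH$ of $(0,R]\times[y_-,y_+]$. The image of this boundary lies within $C+8\pi$ of $\phi(R+iy)$.

For (b), \eqref{eq:mean} shows that $\ell(\im w+t)\le C$ for at least half of the $t\in[0,L]$. Replacing $t$ by $2\pi m$ moves the two image points by at most $1$ each, by \eqref{eq:contract}.
\end{proof}

\section{A criterion for endpoints}\label{sec:fold}

We use the following theorem of Pardo-Sim\'on and Rempe \cite{PR}: \emph{a disjoint-type function is criniferous if and only if every component of its Julia set is an arc joining a finite endpoint to $\infty$. In this case every point of such an arc, except possibly the endpoint, escapes.}

In this section and the next, $g$ is normalised and criniferous. So each $\zeta\in J(F)$ lies on an arc $\hat J_{\s}$, its \emph{hair}. Let $e_n$ be the finite endpoint of the hair of $\zeta_n$; then $F(e_n)=e_{n+1}$. Put $R_n=\max(\re\zeta_n,\re e_n)$. We say that $n\ge1$ is a \emph{good time} for $\zeta$ if
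\begin{equation}\label{eq:good}
 |\phi_{n-1}(R_n+i\im e_n)-e_{n-1}|\le C_0 .
\end{equation}
This condition depends only on $\zeta_{n-1}$ modulo $2\pi i$.

\begin{prop}[Recognising endpoints]\label{prop:good}
A point with infinitely many good times is the endpoint of its hair.
\end{prop}

In the proof, arcs lie in the Riemann sphere, with the chordal metric. Let $A$ be an arc and $\eps>0$. Then there is $\eta>0$ with the following property.
\begin{itemize}
\item[($*$)] If a continuum lies in the $\eta$-neighbourhood of $A$ and passes within $\eta$ of two points $p,q\in A$, then it passes within $\eps$ of every point of $A$ between $p$ and $q$.
\end{itemize}
Otherwise a Hausdorff limit would be a subcontinuum of $A$ that contains two points but not the subarc between them.

An \emph{$(\eta,\delta)$-fold} is a subarc of diameter greater than $\delta$ whose ends are less than $\eta$ apart. By ($*$), having an $(\eta,\delta)$-fold is an open condition on arcs in the Hausdorff metric. For fixed $\delta$, no arc has $(\eta,\delta)$-folds for all $\eta>0$.

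The \emph{inner arc} of $\zeta$ is the part of its hair between $e_0$ and $\zeta$. Call $\zeta$ a \emph{$\delta$-point} if it has infinitely many good times and its inner arc has diameter greater than $\delta>0$.

\begin{lem}\label{lem:fold}
Let $\zeta$ be a $\delta$-point with hair $A$, and let $\eta>0$ and $N\geq1$. There is a $\delta$-point $\tilde\zeta$ whose address agrees with that of $\zeta$ in the first $N$ entries, and whose hair is within Hausdorff distance $\eta$ of $A$ and has an $(\eta,\delta)$-fold.
\end{lem}

\begin{proof}
Let $\alpha$ be the inner arc of $\zeta$, and let $\gamma$ be the arc of $A$ from $\zeta$ to $\infty$. Write $\alpha_n,\gamma_n$ for their images under $F^n$. Take a large good time $n>N$.

For $a,b\in\HH$, write $a\approx b$ if $|\phi_{n-1}(a)-\phi_{n-1}(b)|$ is bounded by an absolute constant. This holds when $\rho(a,b)$ is bounded, and it implies $|\Phi_n(a)-\Phi_n(b)|\le C2^{-n}$. Put $y=\im e_n$ and $Y=|y-\im\zeta_n|$. By \eqref{eq:good}, $e_n\approx R_n+iy$.

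Let $R=\max(Y,R_n)$. As $\zeta_n\in B(y,R)$, Lemma~\ref{lem:short}(a) gives $p\in\gamma_n$ with $p\approx R+iy$. If $Y\le100R_n$, then $p\approx e_n$ and hence $\dist(e_0,\gamma)\le C2^{-n}$. This is false for large $n$. So $R=Y>100R_n$.

Choose $m\in\Z$ with $|\im\zeta_n+2\pi m-y|\le\pi$. Then
\[ \zeta_n+2\pi im\in B(y,R_n),\qquad e_n+2\pi im\notin B(y,Y/2). \]
We apply Lemma~\ref{lem:short}(a) three times.
\begin{itemize}
\item The arc $\alpha_n+2\pi im$ contains a point $b\in B(y,2R_n)$ with $b\approx R_n+iy\approx e_n$.
\item Since $b\in B(y,Y/4)$, its subarc from $e_n+2\pi im$ to $b$ contains a point $a\approx Y/4+iy\approx p$.
\item The arc $\gamma_n+2\pi im$ contains a point $c\approx Y+iy\approx p$.
\end{itemize}
Let $\tilde\zeta=\Phi_n(\zeta_n+2\pi im)$. Its address is that of $\zeta$, with $T_n$ replaced by $T_n+2\pi im$. Its orbit agrees with that of $\zeta$ from time $n+1$ on, so it has infinitely many good times. Its hair $\tilde A$ contains, in this order, the points
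\[ a'=\Phi_n(a),\qquad b'=\Phi_n(b),\qquad \tilde\zeta,\qquad c'=\Phi_n(c). \]
Here $a'$ and $c'$ are within $C2^{-n}$ of $\Phi_n(p)\in\gamma$, and $b'$ is within $C2^{-n}$ of $e_0$.

By \eqref{eq:nested}, $\tilde A$ lies in any given neighbourhood of $A$ once $n$ is large. By ($*$), the subarc of $\tilde A$ from $a'$ to $b'$ then passes close to every point of $\alpha$, so it has diameter greater than $\delta$. Thus $\tilde\zeta$ is a $\delta$-point, and the subarc from $a'$ to $c'$ is an $(\eta,\delta)$-fold. Again by ($*$), the subarc from $b'$ to $\infty$ passes close to every point of $A$. So $\tilde A$ is close to $A$ in the Hausdorff metric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
If the claim fails, there is a $\delta$-point for some $\delta>0$. Applying Lemma~\ref{lem:fold} repeatedly, we obtain hairs $A_k$ such that $A_k$ has a $(1/k,\delta)$-fold, and whose addresses converge entry by entry to some $\s$.

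Once $A_k$ is chosen, fix $\eta_k>0$ such that every arc within distance $\eta_k$ of $A_k$ has a $(1/k,\delta)$-fold. Make the later steps so small that the hairs converge to a continuum $A_\infty$ within $\eta_k$ of $A_k$ for every $k$.

For each $n$, all but finitely many $A_k$ lie in the $n$th compact set in \eqref{eq:nested} for the address $\s$. Hence $A_\infty\subset\hat J_{\s}$. As $\diam A_\infty\geq\delta$, the continuum $A_\infty$ is an arc. It has a $(1/k,\delta)$-fold for every $k$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Proposition~\ref{prop:rescale}, it suffices to consider a normalised criniferous function $g$. If $\zeta$ is the endpoint of its hair, then $e^\zeta\notin H(g)$. So we must show that almost every point of $J(F)$ is an endpoint, and that the escaping endpoints have dimension $\dim I(g)$.

We first note that the endpoint is a Borel function of the address, so that the sets below are measurable. Indeed, $\s\mapsto\hat J_{\s}$ is Borel by \eqref{eq:nested}. The endpoint lies in an open set $U$ exactly when there is a continuum $Z$ with $\infty\in Z\subsetneq\hat J_{\s}\subset Z\cup U$. Thus preimages of open sets are analytic. Taking countable intersections, so are preimages of closed sets, and Souslin's theorem applies.

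\begin{lem}\label{lem:half}
Let $T$ be a tract, $w\in J(F)$ and $\re w/40\le L\le\re w$. For $t$ in a subset of $[0,L]$ of measure at least $L/2$, the time $n$ is good for every $\xi\in J(F)$ with $\xi_{n-1}\in T+2\pi i\Z$ and $\xi_n=w+2\pi i\lfloor t/2\pi\rfloor$.
\end{lem}

\begin{proof}
If the hair of $w$ has endpoint $e$, then the hair of $w+2\pi im$ has endpoint $e+2\pi im$. If $\re e\ge\re w$, the left side of \eqref{eq:good} is zero. Otherwise apply Lemma~\ref{lem:short}(b) to $e$, with $X=\re w$.
\end{proof}

\subsection*{Area}
Let $Z_N$ be the set of points of $J(F)$ with no good time $n\ge N$. By Proposition~\ref{prop:good}, it is enough to show that each $Z_N$ has zero area.

Let $\zeta\in Z_N$, $n\ge N$ and $X=\re\zeta_n$. Consider $w\in D(\zeta_n,X/4)$. For at least half of the $t\in[0,X/10]$ we have
\[ \Phi_n\big(w+2\pi i\lfloor t/2\pi\rfloor\big)\notin Z_N. \]
This follows from Lemma~\ref{lem:half} if $w\in J(F)$, and is trivial otherwise. By Fubini's theorem, there is one $t$ for which it holds on half of $D(\zeta_n,X/4)$. So at least one eighth of $D(\zeta_n,X/2)$ is mapped by $\Phi_n$ outside $Z_N$.

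The map $\Phi_n$ has bounded distortion on this disc, and the images shrink to $\zeta$ as $n\to\infty$. Hence $\zeta$ is not a density point of $Z_N$, and $Z_N$ has zero area.

\subsection*{Dimension}
Let $0<\eps<\sigma<\dim I(g)$, and let $Q\ge200$ be large, depending on $\eps$ and $\sigma$. The escaping points of $J(F)$ with $\re\zeta_n\ge Q$ for all $n$ form a Borel set of dimension $\dim I(g)$; compare \cite[Lemma~3.1]{RS}. By Frostman's lemma, a compact subset $Z$ of it carries a probability measure $\mu$ with $\mu(Y)\le C(\diam Y)^\sigma$ for all Borel sets $Y$.

For $\zeta\in Z$ and $t=(t_n)_{n\ge1}$ with $t_n\in[0,1]$, put
\[ m_0=0,\qquad m_n=\Big\lfloor \frac{t_n\re\zeta_n}{40\pi}\Big\rfloor. \]
By \eqref{eq:contract}, $\phi_n+2\pi im_n$ maps the closed unit disc about $\zeta_{n+1}+2\pi im_{n+1}$ into the closed unit disc about $\zeta_n+2\pi im_n$. So there is a unique point $\zeta^*$ with address $(T_n+2\pi im_n)_{n\geq 0}$ such that
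\begin{equation}\label{eq:shadow}
 |\zeta_n^*-\zeta_n-2\pi im_n|\le1\qquad(n\ge0).
\end{equation}
This point escapes, and $\rho(\zeta_n,\zeta_n^*)\le1$ for all $n$.

Choose the $t_n$ independently and uniformly, and fix $\zeta$. The point $w=\zeta_n^*-2\pi im_n$ depends only on the $t_k$ with $k>n$. Whether $n$ is good for $\zeta^*$ depends only on the $t_k$ with $k\geq n$. By Lemma~\ref{lem:half} with $L=\re\zeta_n/20$, the conditional probability that $n$ is good, given $(t_k)_{k>n}$, is at least $1/2$.

Integrating successively in $t_N,t_{N+1},\dots$, we see that the probability that none of $N,\dots,N+k-1$ is good is at most $2^{-k}$. By Proposition~\ref{prop:good}, $\zeta^*$ is almost surely an endpoint. By Fubini's theorem, we may now fix $t$ such that $\zeta^*$ is an endpoint for $\mu$-almost every $\zeta$.

\begin{lem}\label{lem:mass}
If $U$ is a Borel set with $\diam U\le1$, then $Y=\{\zeta\in Z:\zeta^*\in U\}$ satisfies $\mu(Y)\le C(\diam U)^{\sigma-\eps}$.
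\end{lem}

\begin{proof}
Let $U_j=\{\zeta_j^*:\zeta\in Y\}$ and $r_j=\diam U_j$. Call $j\geq0$ \emph{regular} if $U_j$ lies in one tract and $r_{j+1}\le\frac1{20}\inf\re U_{j+1}$. For regular $j$, \eqref{eq:contract} gives
\begin{equation}\label{eq:regular}
 r_j\le1\quad\text{and}\quad r_j\le\frac{4\pi}{Q-1}\,r_{j+1}.
\end{equation}
Whenever $r_j\le1$, the numbers $\re\zeta_j$ for $\zeta\in Y$ lie in an interval of length $3$, so $m_j$ takes at most two values on $Y$.

Suppose first that every index is regular. For each $n$, the values of $m_1,\dots,m_n$ divide $Y$ into at most $2^n$ sets of diameter at most $3(4\pi/Q)^n$. So $\mu(Y)=0$ if $Q$ is large.

Otherwise, let $n$ be the first index that is not regular. Divide $Y$ into at most $2^n$ classes according to the values of $m_1,\dots,m_{n-1}$, and also of $m_n$ if $r_n\le1$. On each class the tracts $T_0,\dots,T_{n-1}$ are constant, and hence so is $\Phi_n$. We claim that
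\begin{equation}\label{eq:class}
 |\zeta_n-\zeta'_n|\le Cr_n\quad\text{for $\zeta,\zeta'$ in the same class.}
\end{equation}

Let $\zeta\in Y$, $X=\re\zeta^*_{n+1}$ and $d=X|\phi_n'(\zeta^*_{n+1})|$. The image of $D(\zeta^*_{n+1},X/50)$ under $\phi_n+2\pi im_n$ contains $D(\zeta_n^*,d/200)$. If $r_n<d/200$, then $n$ would be regular. Hence $d\le200r_n$, and Koebe's theorem improves \eqref{eq:shadow} to
\[ |\zeta_n^*-\zeta_n-2\pi im_n|=|\phi_n(\zeta_{n+1}^*)-\phi_n(\zeta_{n+1})|\le Cd\le Cr_n. \]
If $r_n\le1$, then $m_n$ is constant on each class. If $r_n>1$, then $2\pi m_n$ varies on $Y$ by at most $2\pi+(r_n+2)/20\le7r_n$. This proves \eqref{eq:class}.

The set $U_n$ has bounded hyperbolic diameter. Let $\Phi_n^*$ be the branch of $F^{-n}$ taking $U_n$ to $U_0$. By \eqref{eq:class} and Koebe's theorem, the class of $\zeta$ has diameter at most $C|\Phi_n'(\zeta_n)|r_n$, while $r_0\ge c|(\Phi_n^*)'(\zeta_n^*)|r_n$. Since $\rho(\zeta_j,\zeta_j^*)\le1$, the chain rule gives
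\[ |\Phi_n'(\zeta_n)|\le C^n|(\Phi_n^*)'(\zeta_n^*)|. \]
So each class has diameter at most $C_1^{n+1}r_0$, where $C_1$ is absolute, and
\[ \mu(Y)\le C\,2^n(C_1^{n+1}r_0)^\sigma. \]
By \eqref{eq:regular}, $r_0\le(4\pi/(Q-1))^{n-1}$. For large $Q$ it follows that $\mu(Y)\le Cr_0^{\sigma-\eps}$, and $r_0\le\diam U$.
\end{proof}

The image of $\mu$ under $\zeta\mapsto\zeta^*$ is carried by the escaping endpoints. By Lemma~\ref{lem:mass} and the mass distribution principle, they have dimension at least $\sigma-\eps$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:bouquet}]
By the theorem of \cite{PR} quoted above, $f$ is criniferous and all non-escaping points of $J(f)$ are endpoints. Suppose that $z$ is not an endpoint, and take an escaping point that precedes $z$ on its hair. Some iterate of that point lies on a ray tail, and so $z\in H(f)$. Conversely, no endpoint belongs to $H(f)$. The set of endpoints is therefore $(J(f)\setminus I(f))\cup E(f)$, and Theorem~\ref{thm:main} applies.
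\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

By Proposition~\ref{prop:rescale}, we may replace $f$ by a normalised function $g=\lambda f$. It need not be criniferous. Put $\omega(x)=\kappa(e^x)$. By \eqref{eq:kappa},
\begin{equation}\label{eq:omega}
 \log\omega(\re F(\zeta))=o(\re\zeta)\quad\text{as }\re\zeta\to\infty,
\end{equation}
uniformly for $\zeta\in J(F)$.

The lifts of $\Gamma\setminus\{0\}$ are curves $\Gamma_k=\Gamma_0+2\pi ik$. If $\lambda$ is small, each tract meets at most one of them. This is clear when $f$ is bounded on $\Gamma$. When $f\to\infty$ on $\Gamma$, a tail of $\Gamma$ lies in a single component of $\{|f|>R_0\}$, for a fixed large $R_0$. The exponential is injective on each lift of this component, and we can make $|g|<1$ on the rest of $\Gamma$.

The curves $\Gamma_k$ cut the plane into strips that are translates of each other. So each tract $T$ lies in the union of some lift $\Gamma_T$ and the two strips adjacent to it. A vertical segment of length $2\pi$ cannot lie inside a strip. Hence each point of $T$ is within $4\pi$ of a point of $\Gamma_T$ with the same real part. Let $o_T$ be the first point of $\Gamma_T$ on the imaginary axis. For large $x$ we obtain:
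\begin{itemize}
\item[($\dagger$)] The set $T\cap\{\re\zeta\le x\}$ lies within $4\pi$ of the arc of $\Gamma_T$ of length $x\omega(x)$ that begins at $o_T$. In particular, its diameter is at most $2x\omega(x)$.
\end{itemize}
We also use the elementary estimate $\rho(x+ia,x+ib)\le2\log(1+|a-b|/x)$.

\begin{lem}\label{lem:behind}
Let $\xi$ be the initial point of a lifted ray tail, and let $\zeta$ be another point on it. Then $\re\xi_n\le\frac12\re\zeta_n$ for all large $n$.
\end{lem}

\begin{proof}
Write $x_n=\re\zeta_n$ and $y_n=\re\xi_n$; both tend to $\infty$. Let $\gamma$ be the part of the curve from $\zeta$ onwards, and let $\gamma_n=F^n(\gamma)$. Since $\dist(\xi,\gamma)>0$, \eqref{eq:contract} gives
\begin{equation}\label{eq:apart}
 \dist(\xi_n,\gamma_n)\ge y_n/2\quad\text{for large }n.
\end{equation}
Suppose that $y_n\ge x_n$, and take $p\in\gamma_n$ with $\re p=y_n$. By ($\dagger$) and \eqref{eq:omega},
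\[ \rho(p,\xi_n)\le2\log(1+2\omega(y_n))=o(y_{n-1}). \]
Applying $\phi_{n-1}$ contradicts \eqref{eq:apart} for large $n$. So eventually $y_n<x_n$.

Then $|\zeta_n-\xi_n|\ge\max(y_n/2,\,x_n-y_n)\ge x_n/3$, and
\[ x_{n-1}/3\le4\pi\rho(\zeta_n,\xi_n)\le4\pi\log(x_n/y_n)+o(x_{n-1}). \]
Hence $x_n/y_n\to\infty$.
\end{proof}

Fix $s>1$, and choose $0<\eps\le1/100$ with $s(1-\eps)>1$. Take $X_0$ so large that
\begin{equation}\label{eq:X0}
 \omega(\re F(\zeta))\le\exp(\eps\re\zeta/100)\quad\text{when }\re\zeta\ge X_0;
\end{equation}
we will increase $X_0$ below. Let $W$ be the set of $\zeta\in J(F)$ for which some $\xi$ with the same address satisfies
\[ X_0\le\re\xi_n\le\tfrac12\re\zeta_n\quad\text{for all }n\ge0. \]
The set $W$ is $2\pi i$-periodic and forward invariant. By Lemma~\ref{lem:behind}, every point of $H(g)$ has an iterate in $\exp W$. It suffices to show that $\dim W\le s$.

Fix one tract in each class modulo $2\pi i$, and write $d_T(u)=|\phi_T'(u)|\re u$. For $k\geq1$, a \emph{$k$-gate} is a pair $(T,u)$, with $T$ one of the chosen tracts, such that
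\[ \re u\ge X_0,\qquad d_T(u)\ge k^{-2},\qquad \re\phi_T(u)\le120k. \]
Let $G_k$ be a maximal set of $k$-gates in which gates with the same tract are at hyperbolic distance at least $1$. The hyperbolic discs of radius $1/2$ about these points have disjoint images in the cylinder $\C/2\pi i\Z$. Each image has area at least $ck^{-4}$ and lies in $\{0<\re\zeta<120k+2\pi\}$. Therefore
\begin{equation}\label{eq:gates}
 \#G_k\le Ck^5.
\end{equation}

\begin{lem}\label{lem:gate}
Let $\zeta\in W$. There are $k\ge\re\zeta/100$ and $(T,u)\in G_k$ such that $\zeta\in T+2\pi i\Z$ and $F(\zeta)\in W\cap S(k,u)$. Here $S(k,u)$ depends only on $k$ and $u$. It is contained in $\{\re w\ge e^{k-1}\re u\}$ and lies within distance $Cr$ of an arc of length $e^{k+1}r$, where $r=e^{\eps k}\re u$.
\end{lem}

\begin{proof}
Translating, we may assume that $\zeta$ and $\xi$ lie in a chosen tract $T$. Write $\phi=\phi_T$, $x=\re\zeta$, $x'=\re\zeta_1$ and $y'=\re\xi_1$. Consider the points
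\[ u_k=x'e^{-k}+i\im\xi_1,\qquad 0\le k\le k^*:=\lfloor\log(x'/y')\rfloor. \]
By ($\dagger$) and \eqref{eq:X0}, $|\phi(u_0)-\zeta|\le x/100$. Also $|\phi(u_{k^*})-\xi|\le4\pi$ and
\[ |\phi(u_k)-\phi(u_{k+1})|\le\min(4\pi,\,Cd_T(u_k)). \]
If $d_T(u_k)<k^{-2}$ whenever $x/100\le k\le k^*$, then
\[ x/2\le|\zeta-\xi|\le x/100+4\pi x/100+C, \]
which is false for large $X_0$. So $d_T(u_k)\ge k^{-2}$ for some $k$ with $x/100\le k\le k^*$. As $\re\phi(u_k)\le x+x/100+4\pi k\le120k$, the pair $(T,u_k)$ is a $k$-gate.

Choose $(T,u)\in G_k$ with $\rho(u,u_k)\le1$. Then
\[ e^{k-1}\re u\le x'\le e^{k+1}\re u,\qquad y'\le e\re u,\qquad |\im\xi_1-\im u|\le2\re u. \]
By \eqref{eq:X0}, $\omega(y')\le\omega(x')\le e^{\eps k}$. Let $T_1$ be the tract containing $\zeta_1$ and $\xi_1$. Applying ($\dagger$) to $\xi_1$ gives $|o_{T_1}-i\im u|\le Cr$. So $\Gamma_{T_1}$ differs by a translation of size at most $Cr$ from a lift that depends only on $u$. Applying ($\dagger$) to $\zeta_1$ completes the proof.
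\end{proof}

Let $\mathcal H^s_1(A)$ be the infimum of $\sum(\diam U_i)^s$ over all covers of $A$ by sets of diameter at most $1$. Put
\[ h(X)=\mathcal H_1^s\big(\{\zeta\in W:\re\zeta\ge X,\ 0\le\im\zeta<2\pi\}\big). \]
By Lemma~\ref{lem:gate} and periodicity,
\begin{equation}\label{eq:recursion}
 h(X)\le2\sum_{k\ge X/100}\ \sum_{(T,u)\in G_k}\mathcal H^s_1\big(\phi_T(W\cap S(k,u))\big).
\end{equation}
We estimate the terms in two ways. Write $X'=e^{k-1}\re u$, so that $X'\ge\max(X_0,e^k)$.

First, $S(k,u)$ is covered by $Ce^k$ subsets of diameter at most $Cr$. On $\{\re w\geq X'\}$ we have $|\phi_T'|\le4\pi/X'$. So each term is at most $Ce^{k(1-s(1-\eps))}$. By \eqref{eq:gates}, $h(X)$ decays exponentially, and thus
\[ A:=\sup_{X\ge X_0}X^{10}h(X)<\infty. \]

Second, $\diam S(k,u)\le Ce^kr\le C(X')^2$, so $S(k,u)$ meets at most $C(X')^2$ period strips. Since $\phi_T$ is a contraction there, each term is at most
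\[ C(X')^2h(X')\le CA(X')^{-8}\le CAe^{-8k}. \]
If $X_0$ is large, \eqref{eq:gates} and \eqref{eq:recursion} now give $h(X)\le\frac12AX^{-10}$ for all $X\ge X_0$. Hence $A=0$ and $\dim W\le s$. This proves Theorem~\ref{thm:one}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Part (a) is immediate. For (b), let $\Omega=\exp T$, where $T$ is a tract of $\lambda f$. Join $0$ by a segment to a point of least modulus on $\exp\phi_T([1,\infty))$, and then follow this curve to $\infty$. By \eqref{eq:contract}, the resulting asymptotic curve satisfies
\begin{equation}\label{eq:geodesic}
 L(r)\le C+4\pi\log\log\sup\{|f(z)|:z\in\Omega,\ |z|\le r\}.
\end{equation}
So we can take $\kappa(r)=C\exp((\log\log r)^\alpha)$ for large $r$. Then
\[ \log\kappa(M(r,f))\le C+(\log r)^{\alpha+o(1)}=o(\log r), \]
and $\dim H(f)\le1$. Since \eqref{eq:BKS} holds, $\dim I(f)=2$, and hence $\dim E(f)=2$.
\end{proof}

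\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We construct a model $F$ whose tracts follow a zigzag, and then realise it by an entire function.

\subsection*{The model}
The parameters are increasing sequences of powers of two $P_j$ and of even integers $K_j$, together with integers $M_j\in[1,P_j]$, for $j\geq0$. Put
\[ D_0=4,\qquad D_{j+1}=\exp(K_j^3D_jP_j),\qquad \Delta_j=2^jD_jP_j/M_j. \]
We require that $P_0$ is large and, for a large absolute constant $C_2$, that
\begin{equation}\label{eq:param}
 K_j\ge C_22^j,\qquad P_{j+1}\ge8D_jP_j,\qquad \log\Delta_j=o(\log K_j).
\end{equation}

Define a continuous function $v:\R\to\R$ as follows. Let $v=0$ on $(-\infty,P_0]$. On each interval $[X,2X]\subset[P_j,P_{j+1}]$, where $X$ is a power of two, let $v$ oscillate between $0$ and $X$ in $K_j$ linear pieces of slope $\pm K_j$. Let
\[ V=\{x+iy:|y-v(x)|<1\}. \]
We call the part of $V$ over one linear piece a \emph{leg}. Let $\psi$ map $\{|\im u|<2\}$ conformally onto $V$, preserving both ends, with $\re\psi(0)=0$.

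\begin{lem}\label{lem:psi}
The following hold for $u,u'$ in $\{|\im u|\le1\}$.
\begin{enumerate}
\item[(a)] $|\psi'(u)|\le C$. If $P_j+1\le\re\psi(u)\le P_{j+1}-1$, then $|\psi'(u)|\asymp1/K_j$.
\item[(b)] If $\re u\le\re u'+1$, then $\re\psi(u)\le\re\psi(u')+C$.
\item[(c)] If $\re\psi(u)\le x$ and $1\le x\le P_{j+1}-C$, then $\re u\le CxK_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the theorems of Beurling and Gehring--Hayman; see \cite[Chapter~4]{Pom}. By Koebe's theorem, $|\psi'(u)|\asymp d:=\dist(\psi(u),\partial V)$. We always have $d\le1$, and $d\le2/K_j$ in a leg of slope $\pm K_j$.

Suppose that $\re\psi(u)\le P_{j+1}-1$. One of the two boundary curves of $V$ misses $D(\psi(u),1/(2K_j))$, and each has harmonic measure at least $1/4$ at $\psi(u)$. Beurling's estimate gives $1/4\le C\sqrt{dK_j}$. Thus $|\psi'(u)|\ge c/K_j$, and (a) follows.

Two points of the geodesic $\psi(\R)$ with equal real parts are joined in $V$ by a segment of length less than $2$. By the Gehring--Hayman theorem, the geodesic between them has bounded length. Since $\re\psi(t)\to\infty$ as $t\to\infty$, this and (a) give (b).

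For (c), note that by (b) the image of $[0,\re u]\times[-1,1]$ lies in $V\cap\{-C\le\re\zeta\le x+C\}$. This set has area at most $Cx$, while $|\psi'|\geq c/K_j$ on the rectangle.
\end{proof}

Choose $t_j>0$ with $\re\psi(t_j)=P_j$, put $\eps_j=2^{-j-4}$, and define
\[ \varphi_j(w)=\psi\big(t_j+2^{-j-1}i+\eps_j\log(1+w/P_{j+1})\big),\qquad T^j=\varphi_j(\HH). \]
The domains $T^j+2\pi im$ have pairwise disjoint closures, and $T^j\subset\{\re\zeta\ge P_j-C\}$. Let $F$ be the periodic map on their union that equals $\varphi_j^{-1}$ on $T^j$. Define $G$ by $G\circ\exp=\exp\circ F$, and let $J(G)=\exp J(F)$. The notation of Section~\ref{sec:log} and the estimate \eqref{eq:contract} apply to $F$.

The map $G$ is a model of disjoint type in the sense of Bishop. By \cite[Theorems~1.1 and~1.2]{Bis} (see also \cite[Theorem~3.1]{Rrig}), there are a disjoint-type $f\in\B$ and quasiconformal maps $\chi,\theta:\C\to\C$ with the following properties:
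\begin{itemize}
\item $f\circ\chi=G$ on $\{|G|>e^2\}$, and $|f\circ\chi|\le e^2$ elsewhere;
\item $\theta(J(G))=J(f)$, and $f\circ\theta=\theta\circ G$ on $J(G)$.
\end{itemize}

\subsection*{The Julia set is a Cantor bouquet}
Let $\zeta,\xi$ lie in the closure of one tract, with images $w,w'$ in the closure of one tract. We claim that
\begin{equation}\label{eq:head}
 \re\zeta>2\re\xi\quad\Longrightarrow\quad\re w>2\re w'.
\end{equation}
Suppose that $\re w\le2\re w'$. As $0\le v(x)\le x$ for $x\geq0$, we have $|w-w'|\le4\re w'$. Hence $|P+w|\le5|P+w'|$ for all $P>0$. Lemma~\ref{lem:psi}(b) gives $\re\zeta\le\re\xi+C\le2\re\xi$, which proves \eqref{eq:head}.

If two points have the same address and their real parts stay within a factor of $2$ under iteration, then $\rho(\zeta_n,\xi_n)$ is bounded, and so $\zeta=\xi$. Together with \eqref{eq:head}, this is a uniform \emph{head-start condition}. By \cite[\S4]{RRRS}, each nonempty $J_{\s}$ is then an arc to infinity, on which $\xi$ precedes $\zeta$ exactly when $\re\zeta_n>2\re\xi_n$ for some $n$. By \cite{BJR}, $J(G)$ is a Cantor bouquet, and hence so is $J(f)$.

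\subsection*{A set of dimension two}
Let $Z_j$ be the set of points $\zeta\in J(F)$ such that, for all $k\ge j$,
\begin{equation}\label{eq:Zj}
 F^{k-j}(\zeta)\in T^k+2\pi im_k\ \text{ with }0\le m_k<M_k,\qquad \re F^{k-j}(\zeta)\ge4P_k.
\end{equation}
We check that $\theta(\exp Z_j)\subset H(f)$. For $0\le m<M_k$, the map $\varphi_k+2\pi im$ sends $\{w\in\HH:|w|\le10P_{k+1}\}$ into
\[ \{|w|\le10P_k,\ 100\le\re w\le P_k+C\}. \]
So the hair of any $\zeta\in Z_j$ contains a point $\xi$ with $\re\xi\le P_j+C<\frac12\re\zeta$, and $\zeta$ is not its endpoint. The whole hair escapes uniformly, because $T^k\subset\{\re\zeta\ge P_k-C\}$. It therefore projects to a ray tail.

\begin{lem}\label{lem:dimtwo}
For each $s\in(0,2)$, we have $\dim Z_j\ge s$ for all large $j$.
\end{lem}

\begin{proof}
A \emph{$j$-scale} is a power of two $X\in[4P_j,D_jP_j]$. For any power of two $X$, let $Q_X=[X,2X]\times[-X,3X]$.

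Fix a $j$-scale $X$. Call a power of two $X'$ \emph{admissible} if $\varphi_j(Q_{X'})\subset\{X\le\re\zeta\le2X\}$. Then $X'\geq4P_{j+1}$, since otherwise $\re\varphi_j(X')\le P_j+C$. By Lemma~\ref{lem:psi}(c) and \eqref{eq:param},
\[ \log(X'/P_{j+1})\le C2^jD_jP_jK_j^2\le\log D_{j+1}. \]
So $X'$ is a $(j+1)$-scale.

The \emph{pieces} of $Q_X$ are the sets $\varphi_j(Q_{X'})+2\pi im$ with $X'$ admissible and $0\le m<M_j$. They lie in $Q_X$ and have disjoint interiors. Put $b=\eps_j/K_j$. By Lemma~\ref{lem:psi}(a) and Koebe's theorem, $\varphi_j$ scales distances on $Q_{X'}$ by a factor comparable to $b/X'$. So each piece has diameter comparable to $b$ and area comparable to $b^2$.

The curve $\varphi_j([1,\infty))$ crosses at least $K_j/2-2$ legs in $\{5X/4\le\re\zeta\le7X/4\}$. Its length in this region is thus at least $cXK_j$. If $\varphi_j([X',2X'])$ meets the region, then $X'$ is admissible and this arc has length at most $Cb$. So the number $N$ of admissible values satisfies $N\ge cXK_j/b$. Giving all pieces equal weight, each has weight
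\begin{equation}\label{eq:weight}
 \frac1{M_jN}\le\frac{Cb}{M_jXK_j}\le C\Delta_j(b/X)^2.
\end{equation}

Fix $n$. We define probability measures $\mu_{j,X}$ on $Q_X$, for $j\le n$, by downward induction. Let $\mu_{n,X}$ be normalised area. For $j<n$, let $\mu_{j,X}$ be the average, over the pieces, of the images of $\mu_{j+1,X'}$ under $\varphi_j+2\pi im$. We claim that there are $A$ and $j_0$, independent of $n$, such that
\begin{equation}\label{eq:frostman}
 \mu_{j,X}(U)\le A2^j(r/X)^s\qquad(j_0\le j\le n)
\end{equation}
for every Borel set $U$ of diameter $r$. This is clear for $j=n$ and for $r\ge X$. Assume it for $j+1$, and distinguish three cases.

\emph{Case 1: $X/K_j\le r\le X$.} The pieces that meet $U$ lie in a disc of radius $Cr$. For each $m$, this disc meets at most $CrK_j/X$ legs of $V+2\pi im$, each in a set of area at most $Cr/K_j$. So $U$ meets at most $Cr^2/(Xb^2)$ pieces for each $m$, and
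\[ \mu_{j,X}(U)\le \frac{Cr^2}{Xb^2N}\le C2^j(r/X)^2. \]

\emph{Case 2: $b\le r\le X/K_j$.} Now $U$ meets at most $C(r/b)^2$ pieces. By \eqref{eq:weight},
\[ \mu_{j,X}(U)\le C\Delta_j(r/X)^2\le C\Delta_jK_j^{s-2}(r/X)^s. \]

\emph{Case 3: $r\le b$.} Now $U$ meets at most $C$ pieces. By \eqref{eq:weight} and the inductive hypothesis,
\[ \mu_{j,X}(U)\le C\Delta_j(b/X)^2A2^{j+1}(r/b)^s\le C\Delta_jK_j^{s-2}\,A2^j(r/X)^s. \]

By \eqref{eq:param}, $\Delta_jK_j^{s-2}\to0$. So \eqref{eq:frostman} holds for large $A$ and $j_0$. As $n\to\infty$, any weak limit of the measures $\mu_{j,X}$ is supported on $Z_j$, and the mass distribution principle applies.
\end{proof}

Since $F(Z_j)\subset Z_{j+1}$, and each point of $Z_{j+1}$ with the property \eqref{eq:Zj} projects into $\theta^{-1}(H(f))$, the lemma shows that $\theta^{-1}(H(f))$ has dimension two. As $\theta$ is quasiconformal, $\dim H(f)=2$.

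\subsection*{Choice of parameters}
For (a), take $M_j=1$. At each step, first choose $P_j$ and then choose $K_j$ so large that \eqref{eq:param} holds. The set $Z_j$ lies in the image under $F^j$ of the hair with address $(T^0,T^1,\dots)$. So this hair has dimension two, as does the corresponding hair of $f$.

For (b) and (c), take $M_j=P_j$, let $K_0$ be large, and require
\[ |K_{j+1}-\exp(P_jK_j^5)|\le2,\qquad P_{j+1}\ge\exp(P_jK_j^{10}). \]
By induction $D_j\le K_j$. Hence $\log D_{j+1}\le P_jK_j^4=o(\log K_{j+1})$, and \eqref{eq:param} holds.

Let $x$ be large, and define $j$ by $P_j\le x+C<P_{j+1}$. If $\zeta\in T^i$ and $\re\zeta\le x$, then $i\le j$, and Lemma~\ref{lem:psi}(c) gives
\begin{equation}\label{eq:growth}
 \log|F(\zeta)|\le\log P_{i+1}+C2^ixK_j^2.
\end{equation}
Quasiconformal maps are H\"older continuous at $\infty$, so $|\chi^{-1}(z)|\le|z|^C$ for large $|z|$. Thus \eqref{eq:growth} with $x=C\log r$ bounds $\log\log|f(z)|$ for $|z|\le r$ in the corresponding tracts of $f$.

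For (b), let $P_{j+1}$ be the least power of two allowed. The right side of \eqref{eq:growth} is then at most $CxK_j^{10}$. We have $\log P_j\le K_j$ for $j\geq1$, so $\log\log P_{j+1}=o(K_j^5)$. Consequently
\[ \log K_{j+1}\sim\frac{\log P_{j+1}}{K_j^5}=o\Big(\frac{\log P_{j+1}}{\log\log P_{j+1}}\Big). \]
It follows that $\log\log M(r,f)\le x^{1+o(1/\log\log x)}$ with $x=C\log r$, which gives (b).

For (c), choose $P_{j+1}$ so large that $\kappa(\exp\sqrt{P_{j+1}})\ge K_{j+1}^3$. Apply \eqref{eq:geodesic} to the tract of $f$ that corresponds to $T^0$, and use \eqref{eq:growth} with $i=0$. For large $r$ we have $\sqrt{P_j}\le\log r$, and so
\[ L(r)\le CK_j^2\log r\le\kappa(r)\log r. \]
This completes the proof of Theorem~\ref{thm:two}.\qed

\end{document}
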